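\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ld}{\lambda}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{Z}}_{>0}}
\newcommand{\JS}{{\mathcal{Z}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cuntz}{\precsim}
\newcommand{\nz}{\setminus\{0\}}

\title{Large Subalgebras, Central Largeness, and Tracial $\mathcal{Z}$-Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L35.}

\begin{document}

\begin{abstract}
We show that every large subalgebra $B$ of an infinite dimensional simple unital C*-algebra $A$ is stably centrally large. With no finiteness assumption, tracial $\mathcal{Z}$-absorption then holds for both algebras or for neither. If $A$ is separable, it is tracially $\mathcal{Z}$-absorbing exactly when it is isomorphic to a large subalgebra of $A\otimes\mathcal{Z}$. Without nuclearity, $\mathcal{Z}$-stability itself passes in neither direction, whichever separable $\mathcal{Z}$-stable algebra one starts from.
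\end{abstract}

\maketitle

Write $\JS$ for the Jiang-Su algebra, and let $B$ be a large subalgebra, in the sense of Phillips~\cite{Ph}, of an infinite dimensional simple unital C*-algebra~$A$. Archey, Buck, and Phillips~\cite{ABP} showed that $A$ is tracially $\JS$-absorbing if and only if $B$ is, provided that $A$ is stably finite and $B$ is centrally large. They asked whether largeness is enough. We remove both provisos (Theorem~\ref{T_Main}), by showing that every large subalgebra is stably centrally large (Theorem~\ref{T_Central}).

We also show that the conclusion cannot be strengthened. A separable $A$ is tracially $\JS$-absorbing if and only if it is isomorphic to a large subalgebra of $A\otimes\JS$ (Theorem~\ref{T_Converse}). Thus tracial $\JS$-absorption is precisely what a separable large subalgebra inherits from a $\JS$-stable algebra. As for $\JS$-stability, it passes from either algebra to the other when the latter is separable and nuclear (Corollary~\ref{C_Nuclear}). However, \emph{every} infinite dimensional separable simple unital C*-algebra has a large subalgebra which is not $\JS$-stable, and is itself large in an algebra which is not $\JS$-stable (Theorems~\ref{T_Down} and~\ref{T_Up}).

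Theorem~\ref{T_Central} has other immediate uses. The passage of stable rank one (Theorem~6.3 of~\cite{AP}) and of real rank zero (\cite{ZFF}) to the containing algebra, proved for centrally large subalgebras, now holds for large ones. The results of~\cite{Ph} on stably large subalgebras likewise apply to all large subalgebras.

Centrally large subalgebras were defined by Archey and Phillips, who proved that large subalgebras of crossed product type are centrally large (Theorem~4.6 of~\cite{AP}). Stable largeness was known to be automatic for stably finite $A$ (Corollary~5.8 of~\cite{Ph}). Recently Archey, Buck, Mohammadkarimi, Phillips, and Seth~\cite{ABMPS} showed that pureness passes in both directions between a stably finite algebra and a large subalgebra. Pure simple separable nuclear C*-algebras are now known to be $\JS$-stable (Theorem~B of~\cite{EHSSTW}; see also~\cite{OA}), so the separable stably finite case of Corollary~\ref{C_Nuclear} also follows from those papers. Theorem~\ref{T_Main} does not follow in this way, since $C^*_{\mathrm r}(F_2)$ is pure but not tracially $\JS$-absorbing. The closest precedent for our counterexamples is the tracially AF algebra of Niu and Wang~\cite{NW} which is not $\JS$-stable; see Example~\ref{E_Exact}. It is built with Dadarlat's construction~\cite{Da} of nonnuclear subalgebras of AF algebras. Nonnuclear subalgebras of arbitrary algebras not of type~I go back to Blackadar~\cite{Bl}.

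Section~\ref{S_Central} contains the proof that large subalgebras are stably centrally large, and a perturbation lemma for order zero maps. Section~\ref{S_TZ} contains the permanence theorem and its converse, and Section~\ref{S_Ex} the counterexamples.

Unital subalgebras contain the identity, and tensor products are minimal. The following facts on Cuntz comparison of positive elements, from Sections 1 and~2 of~\cite{Ph}, are used freely. If $\|a-b\|\le\ep$ then $(a-\ep)_+\cuntz b$. We have $cac^*\cuntz a$ and $a+b\cuntz a\oplus b$, the latter being an equivalence if $ab=0$. In an infinite dimensional simple unital C*-algebra, any two nonzero positive elements have a common nonzero lower bound for~$\cuntz$, and every nonzero hereditary subalgebra contains arbitrarily many orthogonal, Cuntz equivalent, nonzero positive elements. Large subalgebras are simple and infinite dimensional (Propositions 5.2 and~5.5 of~\cite{Ph}).

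\section{Large Subalgebras and Almost Central Elements}\label{S_Central}

The following notions come from Definition~4.1 of~\cite{Ph} and Section~3 of~\cite{AP}.

\begin{dfn}\label{D_Large}
Let $B$ be a unital subalgebra of an infinite dimensional simple unital C*-algebra~$A$. Call $B$ \emph{large} in $A$ if, given a finite set $F\subset A$, $\ep>0$, $x\in A_+$ of norm one, and $y\in B_+\nz$, one can find $g\in B$ with $0\le g\le1$, and $c_a\in A$ for $a\in F$, satisfying:
\begin{enumerate}
\item $\|c_a-a\|<\ep$ and $(1-g)c_a\in B$ for $a\in F$.
\item $g\cuntz_B y$ and $g\cuntz_A x$.
\item $\|(1-g)x(1-g)\|>1-\ep$.
\end{enumerate}
Call $B$ \emph{centrally large} if one can also have $\|[g,a]\|<\ep$ for $a\in F$, and \emph{stably centrally large} if $M_n(B)$ is centrally large in $M_n(A)$ for all $n\in\N$.
\end{dfn}

The idea is to enlarge $h=1-g$, rather than $g$, to an almost central element. The next lemma does this by an explicit form of the quasicentral approximate identities of~\cite{Ar}.

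\begin{lem}\label{L_Key}
Let $A$ be a unital C*-algebra, let $F\subset A$ be finite, and let $\ep>0$. Then there are a finite set $G\subset A$ and $\delta>0$ with the following property. If $B\subset A$ is a unital subalgebra and $h\in B$ satisfies $0\le h\le1$ and $\dist(ha,B)<\delta$ for $a\in G$, then there is $e\in B$ with $0\le e\le1$ such that:
\begin{enumerate}
\item $\|[e,a]\|<\ep$ and $\dist(ea,B)<\ep$ for $a\in F$.
\item $\|(1-e)h\|<\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
Since unitaries span $A$, we may assume that $F$ consists of $m$ unitaries, that $1\in F$, and that $F^*=F$. Choose $\alpha\in(0,1)$ so small that
\[
(2m)^\alpha-1<\frac{\ep}{3}
\qquad\text{and}\qquad
\sup_{\ld\in[0,1]}2\ld(1-\ld^\alpha)^2<\Big(\frac{\ep}{3}\Big)^2.
\]
Choose a polynomial $P(\ld)=\sum_{k=1}^l\beta_k\ld^k$ such that $0\le P(\ld)\le1$ and $|P(\ld)-\ld^\alpha|<\ep/6$ on $[0,1]$; a Bernstein polynomial will do. Set $M=\sum_k k|\beta_k|$. Choose $\eta\in(0,1)$ with $3M\eta<\ep/6$ and $N\in\N$ with $2^{-N}<\eta/2$. Let $G$ be the set of products of $N$ elements of~$F$, and set $\delta=\eta/6$.

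Given $B$ and $h$, define
\[
\Phi(a)=\frac1m\sum_{u\in F}u^*au
\qquad\text{and}\qquad
t=\sum_{k=0}^\infty2^{-k-1}\Phi^k(h^2).
\]
Then $0\le t\le1$, $h^2\le2t$, and $\Phi(t)\le2t$. So $u^*tu\le2mt$ for $u\in F$. Operator monotonicity of $\ld\mapsto\ld^\alpha$ gives $u^*t^\alpha u\le(2m)^\alpha t^\alpha$, whence $u^*t^\alpha u-t^\alpha\le(2m)^\alpha-1$. Applying this to $u^*$ and conjugating by $u$ gives the same bound for $t^\alpha-u^*t^\alpha u$. Therefore
\begin{equation}\label{Eq_t}
\|[t^\alpha,u]\|<\frac{\ep}{3}
\qquad\text{and}\qquad
\|(1-t^\alpha)h\|\le\big\|2t(1-t^\alpha)^2\big\|^{1/2}<\frac{\ep}{3}.
\end{equation}

For $k<N$ and $u\in F$, the element $\Phi^k(h^2)u$ is an average of elements $(hw)^*(hwu)$ with $w,wu\in G$. Each of these is within $3\delta$ of~$B$. So $\dist(tu,B)\le3\delta+2^{-N}<\eta$. In particular $\dist(t,B)<\eta$. Truncating a selfadjoint approximant, we find $s\in B$ with $0\le s\le1$ and $\|s-t\|<2\eta$. Set $e=P(s)$. Then $\|e-t^\alpha\|\le2M\eta+\ep/6<\ep/3$, and the estimates on $[e,u]$ and $(1-e)h$ follow from~(\ref{Eq_t}). Finally, since $P(0)=0$, we have $\dist(eu,B)\le M\dist(su,B)\le3M\eta<\ep$.
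\end{proof}

The next lemma is standard. It will replace the finiteness hypothesis.

\begin{lem}\label{L_Norm}
Let $A$ be a simple unital C*-algebra, let $x\in A_+$ have norm one, and let $\ep\in(0,1)$. Then there are a finite set $F\subset A$ and $\delta>0$ such that $\|hxh\|>1-\ep$ whenever $h\in A_+$ has norm one and $\|[h,a]\|<\delta$ for $a\in F$.
\end{lem}

\begin{proof}
Set $x_0=(x-(1-\ep/2))_+$. By simplicity there are $r_1,\ldots,r_l\in A$ with $\sum_jr_jx_0r_j^*=1$. Take $F=\{x,r_1,\ldots,r_l\}$. If no $\delta$ works, there is a positive element $h\in\ell^\infty(A)/c_0(A)$ of norm one which commutes with $F$ and satisfies $\|h^2x\|\le1-\ep$. Then $h_0=(h^2-(1-\ep/2))_+$ is nonzero, and $h_0x_0=0$ because $(1-\ep/2)^2>1-\ep$. But then $h_0=\sum_jr_jh_0x_0r_j^*=0$, a contradiction.
\end{proof}

\begin{dfn}\label{D_Cut}
Let $A$ and $B$ be as in Definition~\ref{D_Large}. We say that $B$ has the \emph{cutoff property} in $A$ if for every finite set $F\subset A$, $\ep>0$, and $y\in B_+\nz$, there is $h\in B$ with
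\[
0\le h\le1,\qquad\|h\|\ge\tfrac12,\qquad1-h\cuntz_By,\qquad\dist(ha,B)<\ep\ \text{ for }a\in F.
\]
\end{dfn}

\begin{lem}\label{L_Improve}
Suppose that $B$ has the cutoff property in~$A$. Let $F$, $\ep$, $x$, and $y$ be as in Definition~\ref{D_Large}. Then there are $h\in B$ with $0\le h\le1$, and $c_a\in A$ for $a\in F$, such that:
\begin{enumerate}
\item $\|c_a-a\|<\ep$ and $hc_a\in B$ for $a\in F$. In particular, $\dist(ha,B)<\ep$.
\item $1-h\cuntz_By$.
\item $\|hxh\|>1-\ep$.
\item $\|[h,a]\|<\ep$ for $a\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{L_Norm}, after enlarging $F$ and shrinking $\ep$ it is enough to get $\|h\|=1$ in place of~(3). We may assume that $\ep<1$ and that $F$ consists of contractions. Set $\beta=\ep/4$ and $\gamma=\beta^2$. Lemma~\ref{L_Key} and the cutoff property give positive contractions $h_0,e\in B$ such that $\|h_0\|\ge\frac12$, $g_0=1-h_0\cuntz_By$, and, for $a\in F$,
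\[
\|(1-e)h_0\|<\gamma,\qquad\|[e,a]\|<\gamma,\qquad\dist(ea,B)<\gamma.
\]
The first inequality implies that $\|e\|>1-2\gamma\ge1-\beta$ and that
\[
\|(1-e)-g_0(1-e)g_0\|<2\gamma\le\beta.
\]
Hence $(1-e-\beta)_+\cuntz_Bg_0\cuntz_By$.

Let $f$ be $0$ on $[0,\beta]$, $1$ on $[1-\beta,1]$, and affine in between. Set $h=f(e)$. Then $\|h\|=1$ and $1-h\sim_B(1-e-\beta)_+$, giving~(2). Since $\|h-e\|\le\beta$, we have $\|[h,a]\|<\gamma+2\beta<\ep$, giving~(4).

For~(1), let $k(\ld)=1/\max(\ld,\beta)$, so that $hk(e)e=h$. Choose $b_a\in B$ with $\|ea-b_a\|<\gamma$, and set $c_a=a+k(e)(b_a-ea)$. Then $\|c_a-a\|<\gamma/\beta<\ep$ and $hc_a=hk(e)b_a\in B$.
\end{proof}

For large subalgebras, the following is essentially Lemma~5.3 of~\cite{Ph}.

\begin{lem}\label{L_Below}
Suppose that $B$ has the cutoff property in~$A$. Let $x\in A_+\nz$ and $y\in B_+\nz$. Then there is $y_0\in B_+\nz$ with $y_0\cuntz_By$ and $y_0\cuntz_Ax$.
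\end{lem}

\begin{proof}
Since $A$ is simple, there is $r\in Ax^{1/2}$ with $\|yr\|=1$. Then $x_1=yrr^*y$ has norm one and $x_1\cuntz_Ax$. By Lemma~\ref{L_Improve}, there is a positive contraction $h\in B$ with $\|hx_1h\|>\frac12$ and with $\|[h,y]\|$ and $\dist(hr,B)$ as small as we wish. So we can arrange that $\|hyr-yb\|<\frac1{12}$ for some $b\in B$. Then $\|hx_1h-ybb^*y\|<\frac14$. Take $y_0=(ybb^*y-\frac14)_+$.
\end{proof}

\begin{thm}\label{T_Central}
Let $B$ be a unital subalgebra of an infinite dimensional simple unital C*-algebra~$A$. Then the following are equivalent:
\begin{enumerate}
\item $B$ is large in $A$.
\item $B$ has the cutoff property in $A$.
\item $B$ is stably centrally large in $A$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies~(1). To get (2) from~(1), take $x=1$, $\ep\le\frac12$, and $h=1-g$ in Definition~\ref{D_Large}.

Assume~(2). Given $F$, $\ep$, $x$, and $y$, choose $y_0$ by Lemma~\ref{L_Below}, apply Lemma~\ref{L_Improve} with $y_0$ in place of~$y$, and set $g=1-h$. This shows that the cutoff property implies central largeness. In particular, $B$ is simple and infinite dimensional.

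It remains to see that $M_n(B)$ has the cutoff property in $M_n(A)$. Let $F\subset M_n(A)$ be finite, let $\ep>0$, and let $y\in M_n(B)_+\nz$. Some diagonal entry $y_{j,j}$ is nonzero, and $y_{j,j}\cuntz_By$. Choose $y_1\in B_+\nz$ with $1_n\otimes y_1\cuntz_By_{j,j}$. Apply~(2) to the entries of the elements of $F$, with $\ep/n^2$ and~$y_1$, getting~$h$. Then $1_n\otimes h$ is as required.
\end{proof}

We abbreviate ``completely positive contractive order zero map'' to \emph{order zero map}. Let $CM_n=C_0((0,1])\otimes M_n$, let $\iota(\ld)=\ld$, and let $e_{j,k}$ be the standard matrix units. The order zero maps on $M_n$ are exactly the maps $z\mapsto\theta(\iota\otimes z)$ for homomorphisms $\theta$ on $CM_n$ (Corollary~4.1 of~\cite{WZ}). They lift along quotient maps, since $CM_n$ is projective (Theorem~10.2.1 of~\cite{Lo}). We need a variant of Lemmas 1.7 and~1.8 of~\cite{ABP} in which the final comparison takes place in the subalgebra.

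\begin{lem}\label{L_OZ}
For $n\in\N$ and $\ep\in(0,1)$ there is $\delta>0$ with the following property. Let $B$ be a unital subalgebra of a unital C*-algebra~$A$, let $\psi\colon M_n\to A$ be an order zero map, and let $h,d\in B_+$ with $\|h\|\le1$. Suppose that, for all $j$ and~$k$,
\[
\|[h,\psi(e_{j,k})]\|<\delta,\qquad\dist(h\psi(e_{j,k}),B)<\delta,\qquad\|1-h\psi(1)h-d\|<\delta.
\]
Then there is an order zero map $\ph\colon M_n\to B$ such that $1-\ph(1)\cuntz_Bd$ and $\|\ph(z)-h\psi(z)h\|<\ep$ whenever $\|z\|\le1$.
\end{lem}

\begin{proof}
We claim that for some $\delta\le\ep/4$ the first two hypotheses yield an order zero map $\ph_0\colon M_n\to B$ with $\|\ph_0(z)-h\psi(z)h\|<\ep/4$ for $\|z\|\le1$. Otherwise there are counterexamples $A_l,B_l,\psi_l,h_l$ with $\delta\to0$. In $\prod_lA_l/\bigoplus_lA_l$, the element $h=(h_l)$ commutes with the range of $\psi=(\psi_l)$. So $z\mapsto h\psi(z)h$ is an order zero map, and its range lies in $\prod_lB_l/\bigoplus_lB_l$. Lifting it to $\prod_lB_l$ gives a contradiction for large~$l$.

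Write $\ph_0(z)=\theta(\iota\otimes z)$. Set $\beta=\ep/2$, $f(\ld)=\min(\ld/(1-\beta),1)$, and $\ph(z)=\theta(f\otimes z)$. Then $\|\ph-\ph_0\|\le\beta$, which gives the norm estimate. Also $\|1-\ph_0(1)-d\|<\beta$, so
\[
1-\ph(1)=(1-\beta)^{-1}(1-\ph_0(1)-\beta)_+\cuntz_Bd.\qedhere
\]
\end{proof}

\section{Tracial $\JS$-Absorption and Large Inclusions}\label{S_TZ}

\begin{dfn}[Definition~2.1 of~\cite{HO}]\label{D_TZ}
A unital C*-algebra $A\not\cong\C$ is \emph{tracially $\JS$-absorbing} if, given a finite set $F\subset A$, $\ep>0$, $n\in\N$, and $x\in A_+\nz$, some order zero map $\ph\colon M_n\to A$ satisfies $1-\ph(1)\cuntz_Ax$ and $\|[\ph(z),a]\|<\ep$ for $a\in F$ and $\|z\|\le1$.
\end{dfn}

Hirshberg and Orovitz proved that simple unital $\JS$-stable algebras are tracially $\JS$-absorbing, and that the converse holds for simple separable nuclear unital algebras (Proposition~2.2 and Theorem~4.1 of~\cite{HO}).

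\begin{thm}\label{T_Main}
Let $B$ be a large subalgebra of an infinite dimensional simple unital C*-algebra~$A$. Then the following are equivalent:
\begin{enumerate}
\item $A$ is tracially $\JS$-absorbing.
\item $B$ is tracially $\JS$-absorbing.
\item For every finite set $F\subset A$, $\ep>0$, $n\in\N$, and $y\in B_+\nz$, there is an order zero map $\ph\colon M_n\to B$ such that $1-\ph(1)\cuntz_By$ and $\|[\ph(z),a]\|<\ep$ for $a\in F$ and $\|z\|\le1$.
\end{enumerate}
\end{thm}

No finiteness, separability, or nuclearity is assumed. As in~\cite{ABP}, the proof cuts down an order zero map by an almost central element.

\begin{proof}[Proof of Theorem~\ref{T_Main}]
Condition~(3) implies~(2) trivially, and implies~(1) by Lemma~\ref{L_Below}.

Now let $F$, $\ep$, $n$, and $y$ be as in~(3). We may assume that $\ep<1$ and that $F$ consists of contractions. Choose orthogonal nonzero positive elements $y_1,y_2\in\overline{yBy}$. Let $\delta$ come from Lemma~\ref{L_OZ} for $n$ and $\ep/4$, and set $\gamma=\min(\delta/2,\ep/12)$. Below, $a$ ranges over $F$ and $z$ over the unit ball of~$M_n$. It suffices to find $\psi$, $h$, and $d$ satisfying the hypotheses of Lemma~\ref{L_OZ} and
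\begin{equation}\label{Eq_Goal}
d\cuntz_By_1\oplus y_2
\qquad\text{and}\qquad
\|[h\psi(z)h,a]\|<6\gamma.
\end{equation}
Indeed, that lemma then gives $\ph$ with $1-\ph(1)\cuntz_By$ and $\|[\ph(z),a]\|<\ep/2+6\gamma\le\ep$.

Assume~(2). By Lemma~\ref{L_Improve}, there are a positive contraction $h\in B$ and $b_a\in B$ with $1-h\cuntz_By_1$, $\|[h,a]\|<\gamma$, and $\|ha-b_a\|<\gamma$. Choose an order zero map $\psi\colon M_n\to B$ with $1-\psi(1)\cuntz_By_2$, $\|[\psi(z),h]\|<\gamma$, and $\|[\psi(z),b_a]\|<\gamma$. Then $\|[\psi(z),ha]\|<3\gamma$. So consecutive terms of the list
\[
h\psi(z)ha,\qquad h^2a\psi(z),\qquad ah^2\psi(z),\qquad ah\psi(z)h
\]
differ by less than $3\gamma$, $2\gamma$, and $\gamma$ respectively. Set
\[
d=1-h\psi(1)h=(1-h^2)+h(1-\psi(1))h.
\]
Since $1-h^2\le2(1-h)$, we get~(\ref{Eq_Goal}). The hypotheses of Lemma~\ref{L_OZ} are clear.

Assume~(1) instead. Choose an order zero map $\psi\colon M_n\to A$ with $1-\psi(1)\cuntz_Ay_2$ and $\|[\psi(z),a]\|<\gamma$. Choose $r\in A$ with $\|1-\psi(1)-ry_2r^*\|<\gamma$. By Lemma~\ref{L_Improve}, there is a positive contraction $h\in B$ with $1-h\cuntz_By_1$,
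\[
\|[h,a]\|<\gamma,\qquad\|[h,\psi(e_{j,k})]\|<\gamma,\qquad\dist(h\psi(e_{j,k}),B)<\gamma,
\]
and with $hr$ so close to some $b\in B$ that $\|hry_2r^*h-by_2b^*\|<\gamma$. Set $d=1-h^2+by_2b^*$. Then $\|1-h\psi(1)h-d\|<2\gamma\le\delta$, $d\cuntz_By_1\oplus y_2$, and $\|[h\psi(z)h,a]\|<3\gamma$.
\end{proof}

\begin{cor}\label{C_Nuclear}
Let $B$ be a large subalgebra of an infinite dimensional simple unital C*-algebra~$A$. If one of $A$ and $B$ is $\JS$-stable and the other is separable and nuclear, then both are $\JS$-stable.
\end{cor}

\begin{proof}
Combine Theorem~\ref{T_Main} with the results of~\cite{HO} quoted above.
\end{proof}

We turn to the converse of Theorem~\ref{T_Main}. In the purely infinite case Definition~\ref{D_TZ} is satisfied by $\ph=0$, so we must first find nontrivial maps.

\begin{lem}\label{L_NormOne}
Let $A$ be an infinite dimensional separable simple unital C*-algebra which is tracially $\JS$-absorbing. Then in Definition~\ref{D_TZ} one can require $\|\ph(1)\|=1$.
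\end{lem}

\begin{proof}
Suppose that there is $y\in A_+\nz$ with $1\not\cuntz y$. Replace $x$ by a common nonzero lower bound for $x$ and~$y$. Then $1-\ph(1)$ is not invertible, so $\|\ph(1)\|=1$.

If there is no such $y$, the condition $1-\ph(1)\cuntz x$ is automatic. Let $\omega$ be a free ultrafilter on~$\N$. Ando and Kirchberg proved that, for $A$ separable, simple, unital, and not of type~I, some subalgebra of $A_\omega\cap A'$ has a type~III factor as a quotient (Theorem~1.3 of~\cite{AK} and the remarks following it). Embed $M_n$ in this factor. Lift the embedding to an order zero map into $A_\omega\cap A'$, necessarily of norm one, and then to a sequence of order zero maps $\ph_l\colon M_n\to A$. For suitable $l$, the map $\ph_l/\|\ph_l(1)\|$ is as required.
\end{proof}

Let $Q$ be the $2^\infty$~UHF algebra. We use the following facts from~\cite{JS}: $\JS$ is simple and infinite dimensional, has approximately inner flip, is isomorphic to $\JS^{\otimes\infty}$, and embeds unitally in~$Q$; moreover, $Q\otimes\JS\cong Q$. We identify $A$ with $A\otimes1\subset A\otimes\JS$.

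\begin{lem}\label{L_Flip}
Let $A$ be as in Lemma~\ref{L_NormOne}. Let $F\subset A$ and $G\subset A\otimes\JS$ be finite, let $\ep>0$, and let $y\in A_+\nz$. Then there are a unitary $u\in A\otimes\JS$ and $h\in A_+$ of norm one such that:
\begin{enumerate}
\item $1-h\cuntz_Ay$.
\item $\|[u,a]\|<\ep$ for $a\in F$.
\item $\dist(hu^*cu,A)<\ep$ for $c\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
The left side of~(3) is a contractive seminorm in~$c$. So we may assume that $G=\{a\otimes z\colon a\in F,\ z\in Z_0\}$, where $F$ and $Z_0\subset\JS$ are finite sets of contractions. Since $\JS$ has approximately inner flip and embeds unitally in $Q$, there is a unitary $v\in Q\otimes\JS$ with $\dist(v^*(1\otimes z)v,\,Q\otimes1)<\ep/2$ for $z\in Z_0$. As $Q\otimes\JS$ is AF, exponentials are dense in its unitary group. Hence there are $n\in\N$, a selfadjoint $b\in M_n\otimes\JS$, and $m_z\in M_n$ such that
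\begin{equation}\label{Eq_Flip}
\|e^{-ib}(1\otimes z)e^{ib}-m_z\otimes1\|<\ep/2\qquad\text{for }z\in Z_0.
\end{equation}

Set $f(\ld)=\min(2\ld,1)$ and $f_0(\ld)=\max(2\ld-1,0)$. By Lemma~\ref{L_NormOne}, there is an order zero map $\ph\colon M_n\to A$ with $\|\ph(1)\|=1$ and $1-\ph(1)\cuntz_Ay$, commuting with $F$ as closely as we wish. Let $\theta\colon CM_n\to A$ be the corresponding homomorphism, and set
\[
X=(\theta\otimes\id_{\JS})(f\otimes b),\qquad u=e^{iX},\qquad h=f_0(\ph(1)).
\]
Then $\|h\|=1$ and $1-h\le2(1-\ph(1))$, giving~(1). Each $f\otimes e_{j,k}$ is a limit of polynomials in the elements $\iota\otimes e_{l,m}$, and $b$ was chosen before~$\ph$. So we can choose $\ph$ such that $\|[u,a]\|\le\|[X,a]\|<\ep/2$ for $a\in F$.

Extend $\theta\otimes\id_\JS$ to a unital homomorphism on the algebra of continuous functions $[0,1]\to M_n\otimes\JS$ whose value at $0$ is in $1\otimes\JS$. Then $hu^*(1\otimes z)u$ is the image of
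\[
\ld\mapsto f_0(\ld)e^{-if(\ld)b}(1\otimes z)e^{if(\ld)b}=f_0(\ld)e^{-ib}(1\otimes z)e^{ib}.
\]
By~(\ref{Eq_Flip}), it is within $\ep/2$ of $\theta(f_0\otimes m_z)$. Therefore $hu^*(a\otimes z)u=hu^*(1\otimes z)u\cdot u^*au$ is within $\ep$ of $\theta(f_0\otimes m_z)a\in A$.
\end{proof}

The next proof adapts the one sided intertwining used for tensorial absorption (Proposition~2.3.5 of~\cite{Ro}). The limit map has large range instead of being surjective.

\begin{thm}\label{T_Converse}
Let $A$ be an infinite dimensional separable simple unital C*-algebra. Then the following are equivalent:
\begin{enumerate}
\item $A$ is tracially $\JS$-absorbing.
\item The map $a\mapsto a\otimes1$ is approximately unitarily equivalent to a homomorphism $\Theta\colon A\to A\otimes\JS$ whose range is large in $A\otimes\JS$.
\item $A$ is isomorphic to a large subalgebra of a simple unital $\JS$-stable C*-algebra.
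\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies~(3), and (3) implies~(1) by Theorem~\ref{T_Main}. Assume~(1). Choose dense sequences $(a_j)$ in $A$ and $(c_j)$ in $A\otimes\JS$. Choose a sequence $(x_l)$ of positive elements of $A$ of norm one, every tail of which is dense among such elements, and set $y_l=(x_l-\frac12)_+$. For each $y\in A_+\nz$ we then have $y_l\cuntz_Ay$ for infinitely many~$l$.

Set $w_0=1$. Using Lemma~\ref{L_Flip} with $G=\{w_{l-1}^*c_jw_{l-1}\colon j\le l\}$, inductively choose unitaries $u_l$ and $w_l=w_{l-1}u_l$, elements $h_l\in A_+$ of norm one, and $b_{l,j}\in A$ for $j\le l$, such that $1-h_l\cuntz_Ay_l$,
\[
\|h_lw_l^*c_jw_l-b_{l,j}\|<2^{-l}\qquad\text{for }j\le l,
\]
and $\|[u_l,a]\|<2^{-l}$ for $a\in\{a_1,\ldots,a_l\}\cup\{h_i,\,b_{i,j}\colon j\le i<l\}$.

Then $\Theta(a)=\lim_lw_law_l^*$ exists for all $a\in A$ and defines an injective unital homomorphism. We have $\|\Theta(a)-w_law_l^*\|\le2^{-l}$ when $a$ is $h_l$ or~$b_{l,j}$. Therefore
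\[
\|\Theta(h_l)c_j-\Theta(b_{l,j})\|\le2^{-l}(\|c_j\|+2)\qquad\text{for }j\le l.
\]
So $\dist(\Theta(h_l)c,\Theta(A))\to0$ for all $c\in A\otimes\JS$. Given $y\in A_+\nz$, we have $1-\Theta(h_l)\cuntz_{\Theta(A)}\Theta(y)$ for infinitely many~$l$. Thus $\Theta(A)$ has the cutoff property, and is large by Theorem~\ref{T_Central}.
\end{proof}

We leave open the dual question of whether such an algebra $A$ must contain a $\JS$-stable large subalgebra.

\section{$\JS$-Stability Without Nuclearity}\label{S_Ex}

\begin{ntn}\label{N_Free}
Let $\Gamma$ be the free group on a set $S$ of $400$ generators. Define the left and right regular representations on $\ell^2(\Gamma)$ by $\ld_s\delta_t=\delta_{st}$ and $\mu_s\delta_t=\delta_{ts^{-1}}$. Let $H$ be a separable infinite dimensional Hilbert space, let $K$ be its algebra of compact operators, and let $L(H)$ be its algebra of bounded operators. Fix a unit vector $\xi\in H$, the projection $p$ onto $\C\xi$, and finite rank projections $P_j$ increasing to~$1$.
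\end{ntn}

The following obstruction combines the idea of~\cite{NW} with Connes' use of compact operators to exclude central sequences (Theorem~2.1 of~\cite{Co}).

\begin{lem}\label{L_Obstr}
Let $C$ be a unital C*-algebra, and let $\rho$ be a unital representation of $C$ on $H\otimes\ell^2(\Gamma)$ whose range commutes with $1\otimes\mu_s$ for $s\in S$. Suppose that for $s\in S$ there are $c_s\in C$ and a contraction $T_s\in L(H)$ with
\[
\|\rho(c_s)-T_s\otimes1-p\otimes\ld_s\|\le\tfrac14.
\]
Then $C$ is not $\JS$-stable.
\end{lem}

\begin{proof}
We start with a standard estimate. Let $U_s$ be either $\mu_s$ on $\ell^2(\Gamma)$ or $\ld_s\mu_s$ on $\ell^2(\Gamma\setminus\{1\})$. Let $E_s$ and $E_s'$ be the projections onto the spans of the reduced words ending in $s$ and in~$s^{-1}$. In both cases $U_s=U_sE_s+E_s'U_s(1-E_s)$. As $s$ varies, the first summands have orthogonal initial spaces and the second have orthogonal ranges. So for any contractions $R_s$ we have $\|\sum_sR_s\otimes U_s\|\le2\sqrt{400}=40$.

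Let $q$ be the projection onto $\C\delta_1$, which is fixed by every $\ld_s\mu_s$. Set $Y=\sum_s\rho(c_s)(1\otimes\mu_s)$. Then
\[
\|Y-400\,p\otimes q\|\le100+\Big\|\sum_sT_s\otimes\mu_s\Big\|+\Big\|\sum_s\ld_s\mu_s(1-q)\Big\|\le180.
\]
Thus the real part of $Y/400$ is at distance less than $\frac12$ from a rank one projection. Its spectral projection $r$ for $(\frac12,\infty)$ therefore has rank one, and lies in the C*-algebra generated by $\rho(C)$ and the $1\otimes\mu_s$.

If $C$ is $\JS$-stable, then $C\cong C\otimes\JS^{\otimes\infty}$, so there are unital homomorphisms $\kappa_l\colon\JS\to C$ with $\|[\kappa_l(z),c]\|\to0$ for all $z\in\JS$ and $c\in C$. Hence $\|[\rho(\kappa_l(z)),r]\|\to0$. For a unit vector $\zeta$ in the range of $r$ and a free ultrafilter $\omega$, the map $z\mapsto\lim_{l\to\omega}\langle\rho(\kappa_l(z))\zeta,\zeta\rangle$ is then a character of~$\JS$. This is impossible.
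\end{proof}

We will use three standard facts about an infinite dimensional separable simple unital C*-algebra~$C$. First, every unital representation of $C$ is faithful and has no nonzero compact operators in its range. In particular, if $y\in C_+$ has norm one, then $1$ is in the essential spectrum of its image. Second, by Voiculescu's theorem~\cite{Vo}, given two unital representations of $C$ on separable spaces, some unitary conjugate of the first agrees with the second modulo compact operators, and is as close to it in norm as desired on a given finite set. Third, $C$ has inequivalent irreducible representations $\pi$ and~$\sigma$, by Glimm's theorem. For any such pair, the Kaplansky density theorem shows that the unit ball of $(\pi\oplus\sigma)(C)$ is strongly dense in the unit ball of $L(H_\pi)\oplus L(H_\sigma)$.

\begin{lem}\label{L_Delta}
Let $A$ be an infinite dimensional separable simple unital C*-algebra, and let $\pi$ be an irreducible representation of $A$ on~$H$. Then there is a unital homomorphism $\rho\colon A\to L(H)\otimes Q$ such that, with $\Delta(a)=\rho(a)-\pi(a)\otimes1$:
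\begin{enumerate}
\item $\Delta(A)\subset K\otimes Q$.
\item For every contraction $k\in K\otimes Q$, there are contractions $v_j\in A$ such that $\|\Delta(v_j)-k\|\to0$ and $\pi(v_j)\to0$ strongly.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Q$ as the closure of an increasing union of unital subalgebras $Q_n\cong M_{2^n}$. Choose contractions $k_n\in K\otimes Q_n$ such that every tail of $(k_n)$ is dense in the unit ball of $K\otimes Q$. Let $(a_j)$ be dense in $A$, and let $\sigma$ be an irreducible representation inequivalent to~$\pi$.

Set $\rho_0=\pi$. For $n\ge1$ we construct a representation $\rho_n\colon A\to L(H)\otimes Q_n$ equivalent to $\sigma$, and a contraction $w_n\in A$. Use Voiculescu's theorem to choose $\rho_n$ so that $\rho_n-\rho_{n-1}$ takes values in $K\otimes Q_n$ and
\[
\|\rho_n(a)-\rho_{n-1}(a)\|<2^{-n}\qquad\text{for }a\in\{a_1,\ldots,a_n,w_1,\ldots,w_{n-1}\}.
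\]
Then $\Delta_n=\rho_n-\pi\otimes1$ takes values in $K\otimes Q_n$. There is a net of contractions $x_\nu\in A$ with $\rho_n(x_\nu)\to k_n$ and $\pi(x_\nu)\to0$ strongly. The bounded net of compact operators $(\Delta_n(x_\nu),\,\pi(x_\nu)P_n)$ converges strongly to $(k_n,0)$, hence also in the weak topology of the Banach space $(K\otimes Q_n)\oplus K$. By Mazur's theorem, some convex combination $w_n$ of the $x_\nu$ satisfies
\[
\|\Delta_n(w_n)-k_n\|<2^{-n}\qquad\text{and}\qquad\|\pi(w_n)P_n\|<2^{-n}.
\]

The maps $\rho_n$ converge pointwise to a unital homomorphism $\rho$ satisfying~(1). We have $\|\Delta(w_n)-k_n\|<2^{1-n}$ and $\pi(w_n)\to0$ strongly. Passing to a subsequence gives~(2).
\end{proof}

\begin{thm}\label{T_Down}
Every infinite dimensional separable simple unital C*-algebra $A$ has a large subalgebra which is not $\JS$-stable.
\end{thm}

\begin{proof}
The algebra $C^*_{\mathrm r}(\Gamma)$ is exact~\cite{Ch}, and every separable exact C*-algebra is a quotient of a subalgebra of $Q$~\cite{Ki}. Adjoining the identity if necessary, we get a unital subalgebra $D\subset Q$ and a surjective homomorphism $\kappa\colon D\to C^*_{\mathrm r}(\Gamma)$. With $\pi$, $\rho$, and $\Delta$ as in Lemma~\ref{L_Delta}, set
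\[
B=\Delta^{-1}(K\otimes D)=\rho^{-1}\big(L(H)\otimes1+K\otimes D\big).
\]
The map $\Delta$ is bounded and preserves adjoints, $\Delta(1)=0$, and
\begin{equation}\label{Eq_Der}
\Delta(ba)=\rho(b)\Delta(a)+\Delta(b)(\pi(a)\otimes1).
\end{equation}
So $B$ is a unital subalgebra of~$A$.

By Lemma~\ref{L_Delta}(2) and successive approximation, every $k\in K\otimes Q$ has the form $\Delta(a)$ with $\|a\|\le2\|k\|$. Consequently
\begin{equation}\label{Eq_Dist}
\dist(a,B)\le2\dist(\Delta(a),K\otimes D)\qquad\text{for }a\in A.
\end{equation}
In particular, if $k\in K\otimes D$, the contractions $v_j$ in Lemma~\ref{L_Delta}(2) can be taken in~$B$.

We verify the cutoff property. Let $F\subset A$ be finite, let $\ep>0$, and let $y\in B_+$ have norm one. Choose a finite rank projection $P\in K$ and $\gamma>0$ such that
\[
\|(1-P\otimes1)\Delta(a)\|<\ep/4\qquad\text{and}\qquad\gamma^{1/2}\|\Delta(a)\|<\ep/4
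\]
for $a\in F$. There is an orthonormal sequence $(\zeta_i)$ in $H$ with $\|\pi(y)\zeta_i-\zeta_i\|\to0$. Let $V$ be a partial isometry with $V^*V=P$ whose range is spanned by vectors $\zeta_i$ with sufficiently large indices. Since $\Delta(y)\in K\otimes Q$, we then have $\|(\rho(y)-1)(V\otimes1)\|<\gamma$. Choose contractions $v_j\in B$ with $\Delta(v_j)\to V\otimes1$ in norm and $\pi(v_j)\to0$ strongly, and set $h_j=1-v_j^*yv_j$. Then $0\le h_j\le1$ and $1-h_j\cuntz_By$. Also $\|h_j\|\to1$, because $\pi(h_j)\to1$ strongly. Since $\rho(v_j)(P\otimes1)\to V\otimes1$ in norm, for large $j$ we have
\[
\|\rho(h_j)(P\otimes1)\|^2\le\|(P\otimes1)\rho(h_j)(P\otimes1)\|<\gamma.
\]
For such $j$ and for $a\in F$, (\ref{Eq_Der}) and~(\ref{Eq_Dist}) give $\dist(h_ja,B)\le2\|\rho(h_j)\Delta(a)\|<\ep$. So $B$ is large by Theorem~\ref{T_Central}.

Finally, $\rho(B)\subset L(H)\otimes D$. Lift each $\ld_s$ to a contraction $d_s\in D$, and choose a contraction $c_s\in B$ with $\|\Delta(c_s)-p\otimes d_s\|\le\frac14$. Lemma~\ref{L_Obstr} applies to the representation $(\id\otimes\kappa)\circ\rho|_B$, with $T_s=\pi(c_s)$.
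\end{proof}

\begin{thm}\label{T_Up}
Every infinite dimensional separable simple unital C*-algebra $B$ is a large subalgebra of a separable simple unital C*-algebra which is not $\JS$-stable.
\end{thm}

\begin{proof}
Let $\pi$ and $\sigma$ be inequivalent irreducible representations of $B$ on $H$ and~$H_\sigma$. Identify $B$ with $\sigma(B)$. Let $\phi(b)=\langle\pi(b)\xi,\xi\rangle$, and let $N=\{b\in B\colon\pi(b)\xi=0\}$. By separability, $N=\overline{Bk}$ for some positive contraction $k\in N$. Since $\phi$ is pure, $\ker(\phi)=N+N^*$ (Proposition~3.13.6 of~\cite{Pe}). Hence, for every unital representation $\tau$ of $B$,
\begin{equation}\label{Eq_Excise}
\langle\tau(b)\eta,\eta'\rangle=\phi(b)\langle\eta,\eta'\rangle\qquad\text{for }b\in B\text{ and }\eta,\eta'\in\ker(\tau(k)).
\end{equation}
It follows that $\ker(\pi(k))=\C\xi$ and $\ker(\sigma(k))=0$. Thus $0$ is a nonisolated point of the spectrum of~$k$.

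\emph{Construction of $A$.}
For $i\in\N$, choose continuous functions $f_i\colon[0,1]\to[0,1]$ with disjoint supports, such that $f_i$ is supported in $(0,1/i]$ and equals $1$ near some point of the spectrum of~$k$. The space of vectors in $H_\sigma$ fixed by $f_i(k)$ contains the range of a nonzero element of $B$, so is infinite dimensional. Choose an orthonormal family $(\eta_{i,t})_{t\in\Gamma}$ in it. By the Kadison transitivity theorem, for $s\in S$ there is a unitary $u_{s,i}\in B$ with $u_{s,i}\eta_{i,t}=\eta_{i,st}$ for all $t$ of length at most~$i$. For fixed $s$, the contractions $b_{s,i}=f_i(k)u_{s,i}f_i(k)$ are mutually orthogonal. So the sums
\[
x_s=\sum_{i=1}^\infty b_{s,i}\in L(H_\sigma)\qquad\text{and}\qquad T_s=\sum_{i=1}^\infty\pi(b_{s,i})\in L(H)
\]
converge $*$-strongly to contractions. Let $A$ be the C*-algebra generated by $B$ and the~$x_s$.

Let $e_n\in B$ be obtained by applying to $k$ the function which is $1$ on $[0,1/n]$, $0$ on $[2/n,\infty)$, and affine in between. Then $e_nb_{s,i}=b_{s,i}e_n=b_{s,i}$ for $i\ge n$. Also $\pi(e_n)\to p$ strongly, and $\|be_n\|\to0$ for $b\in N$.

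Call a bounded sequence $(h_j)$ in $B$ \emph{null} if $\pi(h_j)\to0$ strongly. We claim that
\begin{equation}\label{Eq_Null}
\dist(h_ja,B)\to0\qquad\text{for every null sequence }(h_j)\text{ and every }a\in A.
\end{equation}
By induction on the length of a word and density, it suffices to find, when $a$ is in $B$ or is one of $x_s$ and $x_s^*$, a null sequence $(h_j')$ with $\|h_ja-h_j'\|\to0$. For $a\in B$, take $h_j'=h_ja$. Let $a=x_s$; the case $a=x_s^*$ is the same. Kadison transitivity gives $\dist(h_j,N)\le\|\pi(h_j)\xi\|\to0$. So there are $n(j)$ with $\|h_je_{n(j)}\|\to0$. Set $h_j'=h_j\sum_{i<n(j)}b_{s,i}$. Both $\|h_jx_s-h_j'\|$ and $\|\pi(h_j)T_s-\pi(h_j')\|$ are at most $\|h_je_{n(j)}\|$, which proves the claim.

\emph{$A$ is simple.}
Choose a null sequence of contractions $h_j$ converging strongly to $1$ on~$H_\sigma$. Let $I$ be a proper closed ideal of $A$, and let $a\in I$. The quotient map is isometric on $B$, so $\|h_ja\|\le2\dist(h_ja,B)\to0$. Since $h_ja\to a$ strongly, $a=0$.

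\emph{$B$ is large in $A$.}
Let $y\in B_+$ have norm one, and fix a unit vector $\eta\in H_\sigma$. Choose isometries $V_j\in L(H)$ with $\|(\pi(y)-1)V_j\|\le1/j$. Choose contractions $v_j\in B$ with $\|(\pi(v_j)-V_j)P_j\|<1/j$ and $\|v_j\eta\|<\frac12$. Set $h_j=1-v_j^*yv_j$. Then $0\le h_j\le1$, $1-h_j\cuntz_By$, and $\|h_j\|\ge\langle h_j\eta,\eta\rangle\ge\frac34$. Moreover $\|P_j\pi(h_j)P_j\|\le3/j$, so $(h_j)$ is null. By~(\ref{Eq_Null}), $B$ has the cutoff property, and Theorem~\ref{T_Central} applies.

\emph{$A$ is not $\JS$-stable.}
Let $\tau$ be the diagonal representation of $A$ on an ultrapower of the Hilbert space $H_\sigma$, along a free ultrafilter on~$\N$. For $t\in\Gamma$, let $\eta_t$ be the class of $(\eta_{i,t})_{i\in\N}$. These vectors are orthonormal. They lie in $\ker(\tau(k))$, since $\|k\eta_{i,t}\|\le1/i$. By~(\ref{Eq_Excise}), the formula $W(\pi(b)\xi\otimes\delta_t)=\tau(b)\eta_t$ defines an isometry $W$ on $H\otimes\ell^2(\Gamma)$, and $\tau(b)W=W(\pi(b)\otimes1)$ for $b\in B$.

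Set $X_s=T_s\otimes1+p\otimes\ld_s$. We claim that $\tau(x_s)W=WX_s$. On $\xi\otimes\delta_t$ this holds because $\tau(x_s)\eta_t=\eta_{st}$ and $T_s\xi=0$. For $\zeta\perp\xi$, we have
\[
\Big\|\tau\Big(x_s-\sum_{i<n}b_{s,i}\Big)W(\zeta\otimes\delta_t)\Big\|\le\|\tau(e_n)W(\zeta\otimes\delta_t)\|=\|\pi(e_n)\zeta\|\to0.
\]
So $\tau(x_s)W(\zeta\otimes\delta_t)=W(T_s\zeta\otimes\delta_t)$, proving the claim. In the same way, $\tau(x_s^*)W=WX_s^*$. Therefore the range of $W$ reduces $\tau$, and $\rho(a)=W^*\tau(a)W$ is a unital representation of $A$ with $\rho(b)=\pi(b)\otimes1$ and $\rho(x_s)=X_s$. Lemma~\ref{L_Obstr} applies with $c_s=x_s$.
\end{proof}

If the given algebra is $\JS$-stable (for example, $\JS$, $Q$, or $\mathcal{O}_2$), then the algebras produced by Theorems~\ref{T_Down} and~\ref{T_Up} are tracially $\JS$-absorbing by Theorem~\ref{T_Main}, and are not nuclear by Corollary~\ref{C_Nuclear}.

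Nuclearity in Corollary~\ref{C_Nuclear} cannot even be weakened to exactness. For passage to the subalgebra, apply Theorem~\ref{T_Down} to $A=Q$. For the other direction, the algebra of Niu and Wang suffices.

\begin{exa}\label{E_Exact}
The main theorem of~\cite{NW} provides an exact separable simple unital C*-algebra $A=\varinjlim M_{k_i}(D)$ which is not $\JS$-stable. Here $D$ is unital, $k_i\to\infty$, and the connecting maps have the form $a\mapsto\operatorname{diag}(a,\pi_i(a))$, where $\pi_i$ is a unital homomorphism into the scalar matrices. Let $B=\varinjlim M_{k_i}(\C1_D)$, a UHF subalgebra of~$A$. For $j>i$, the image of $a\in M_{k_i}(D)$ in $M_{k_j}(D)$ is $\operatorname{diag}(a,a')$ with $a'$ a scalar matrix. So the projection $h_j=\operatorname{diag}(0_{k_i},1_{k_j-k_i})$ satisfies $h_ja\in B$. The trace of $1-h_j$ is $k_i/k_j$. Hence, given $y\in B_+\nz$, we have $1-h_j\cuntz_By$ for large~$j$. By Theorem~\ref{T_Central}, the $\JS$-stable algebra $B$ is large in~$A$.
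\end{exa}

\end{document}
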